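\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[defn]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\MC}{\mathcal C}
\newcommand{\MH}{\mathcal H}
\newcommand{\MK}{\mathcal K}
\newcommand{\ML}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\MV}{\mathcal V}
\newcommand{\Gb}{\overline G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ve}{\varepsilon}

\title[Stationary distributions of reflected diffusions]{A short proof of the characterization of stationary distributions of reflected diffusions}
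\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J60; Secondary: 60H10, 60J25}
\keywords{Reflected diffusions, stationary distribution, submartingale problem, Echeverr\'{\i}a's theorem, convex order}

\begin{document}

\begin{abstract}
Consider a reflected diffusion in a domain $G$, defined by a well posed submartingale problem for a second-order operator $\ML$. Kang and Ramanan showed, under two further assumptions, that a probability measure $\pi$ with $\pi(\partial G)=0$ is stationary exactly when $\int \ML f\,d\pi\le 0$ for all test functions $f$. We give a short, self-contained proof. It rests on the separation of two convex sets in finite dimensions and on one exponential supermartingale. In place of the two assumptions it needs only that, for distinct points $x$ and $y$, some test function is larger at $x$ than at $y$. This condition is also verified for piecewise smooth domains with oblique reflection.
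\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of Main Results}

The purpose of this note is to give an elementary proof of a criterion for a probability measure to be stationary for a reflected diffusion. The data are a domain $G\subset\R^J$, a cone $d(x)$ of reflection directions at each $x\in\partial G$, an exceptional set $\MV\subset\partial G$, and continuous coefficients $b:\R^J\to\R^J$ and $\sigma:\R^J\to\R^{J\times N}$. With $a\doteq\sigma\sigma^T$, put
\[
\ML f\doteq\sum_{i=1}^J b_i\,\partial_i f+\frac12\sum_{i,j=1}^J a_{ij}\,\partial_i\partial_j f .
\]
Following Stroock and Varadhan \cite{SV71}, one specifies the process by asking that $f(\omega(t))-\int_0^t\ML f(\omega(u))\,du$ be a submartingale for every $f$ in a cone $\MK$ of test functions, defined in Section \ref{sec-class}. Every stationary distribution $\pi$ then satisfies
\begin{equation}\label{ineq}
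\int_{\Gb}\ML f\,d\pi\le 0\qquad\text{for all } f\in\MK .
\end{equation}
The main theorem of Kang and Ramanan \cite[Theorem 1]{KR12} supplies the converse for well posed problems and measures with $\pi(\partial G)=0$. It assumes a family of test functions obeying uniform bounds, together with a geometric and ellipticity condition near $\MV$.

Our Theorem \ref{thm-main} reaches the same conclusion when $\pi(\MV)=0$ and $\MK$ separates ordered pairs of points (Assumption \ref{ass-sep}). It contains the theorem of \cite{KR12}; see Corollary \ref{cor-KR}. Theorem \ref{thm-geom}, which is not needed for that purpose, gives a local geometric criterion for Assumption \ref{ass-sep}.

The proof of Theorem \ref{thm-main} comes from one property of $\MK$: a smooth nondecreasing function of finitely many test functions is again a test function. Applied to a smoothed maximum of linear functions, this produces Markov chains with invariant law $\pi$. Applied to an exponential, it shows that these chains are tight.

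\subsection{Motivation and Prior Work}

For diffusions without boundary the criterion is due to Echeverr\'{\i}a \cite{Ech}; see also \cite[Chapter 4, Theorem 9.17]{EK}. Weiss \cite{Weiss} treated reflection in smooth domains, and Dai and Kurtz \cite{DK} treated semimartingale reflected Brownian motions in polyhedra.

The proof in \cite{KR12} develops that of Weiss. It builds a transition kernel from a sublinear functional on $\MC_b(\Gb\times\Gb)$, using the Hahn--Banach and Riesz theorems, and then repairs the kernel on a null set. It proves tightness of the resulting chains after stopping them and conditioning on their starting point. Finally, it estimates the time spent near $\MV$ with a second family of test functions. The journal version \cite{KR14} has different hypotheses and takes another route. It converts \eqref{ineq} into an identity involving a boundary measure, and then applies the existence theorem of Kurtz and Stockbridge \cite{KS} for singular controlled martingale problems. The proof below needs neither the steps just listed for \cite{KR12}, nor a boundary measure, nor any existence theorem for stationary solutions. The numbering of results of Kang and Ramanan always refers to \cite{KR12}.

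Several ingredients are borrowed, although all are proved here. Approximation by chains that imitate the resolvent, and the convexity inequality of Lemma \ref{lem-convex}, come from \cite{Ech,Weiss} and \cite[Lemma 5.1]{KR12}. Given that inequality, Proposition \ref{prop-coupling} is a form of Strassen's theorem \cite{Str}, and we prove it by the classical separation argument (compare \cite{Bla,Arm}). Constructing a stationary process on a compactification, and only then invoking uniqueness, follows \cite{EK}. Exponential supermartingales and the localization in Appendix \ref{app} are standard tools from \cite{SV79}.

The simplification has three sources. First, the chain is needed only when started from $\pi$, so its construction reduces to finitely many linear inequalities. Second, the cone generates its own tightness estimate, so no quantitative hypothesis is required. Third, stationarity is kept until the last step. This reduces tightness to a union bound, and the time spent in $\MV$ to Fubini's theorem.

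\subsection{Outline of the Paper}

Section \ref{sec-class} recalls the submartingale problem, Section \ref{sec-main} states the results, and Section \ref{sec-ex} gives two examples. Theorems \ref{thm-main} and \ref{thm-geom} are proved in Sections \ref{sec-pf1} and \ref{sec-pf2}. A routine localization lemma is proved in the Appendix.

\subsection{Notation and Terminology}

We write $B_r(x)$ for the closed ball of radius $r$ about $x$, and $\|\cdot\|$ for the supremum norm. The space $\MC^2_c(\R^J)\oplus\R$ consists of the $\MC^2$ functions that equal a constant outside a compact set. Inequalities between vectors are coordinatewise, and a function on $\R^p$ is nondecreasing if it is so in each variable. We fix a smooth nondecreasing $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. The space of continuous paths $\omega:[0,\infty)\to\R^J$ is denoted by $\MC[0,\infty)$, and its natural filtration by $\{\MM_t\}$.

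\section{The Class of Reflected Diffusions}\label{sec-class}

Let $G\subset\R^J$ be a domain and $\MV$ a Borel subset of $\partial G$. For $x\in\partial G$ let $d(x)$ be a closed convex cone with vertex $0$, and put $d(x)=\{0\}$ for $x\in G$. The graph of $d(\cdot)$ is assumed to be closed.

Let $\MK$ be the set of $f\in\MC^2_c(\R^J)\oplus\R$ that are constant near each point of $\MV$ and satisfy
\[
\lan d,\nabla f(x)\ran\ge0\qquad\text{for all } x\in\partial G,\ d\in d(x).
\]
It is a convex cone containing the constants. For $f\in\MK$ the function $\ML f$ is continuous with compact support, and we set
\[
M^f_t(\omega)\doteq f(\omega(t))-f(\omega(0))-\int_0^t\ML f(\omega(u))\,du .
\]

\begin{defn}[{\cite[Definitions 2.1 and 2.2]{KR12}}]\label{def-smp}
A solution to the submartingale problem is a family $\{\Q_z,\ z\in\Gb\}$ of probability measures on $\MC[0,\infty)$, Borel measurable in $z$, such that under each $\Q_z$:
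\begin{enumerate}
\item[1.] $\omega(0)=z$ almost surely;
\item[2.] $M^f$ is an $\{\MM_t\}$-submartingale for every $f\in\MK$;
\item[3.] $\int_0^\infty\ind_\MV(\omega(u))\,du=0$ almost surely.
\end{enumerate}
The problem is well posed if there is exactly one such family. We then write $\Q_\pi\doteq\int\Q_z\,\pi(dz)$ for a probability measure $\pi$ on $\Gb$.
\end{defn}

One may add the requirement that paths stay in $\Gb$, as is done explicitly in \cite{KR17}. Everything below holds under either convention.

The chain rule gives the property of $\MK$ on which the proof rests:
\begin{equation}\label{stable}
F\in\MK^p,\quad \psi\in\MC^2(\R^p)\text{ nondecreasing}\quad\Longrightarrow\quad\psi\circ F\in\MK .
\end{equation}
The same implication holds with $-\MK$ in place of $\MK$.

\section{Main Results}\label{sec-main}

\begin{defn}
A probability measure $\pi$ on $\Gb$ is stationary for a well posed submartingale problem if, under $\Q_\pi$, every $\omega(t)$ has law $\pi$.
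\end{defn}

If $\pi$ is stationary and $f\in\MK$, then $0\le\E^{\Q_\pi}[M_1^f]=-\int\ML f\,d\pi$. Thus \eqref{ineq} is necessary. For sufficiency we make one assumption.

\begin{assumption}\label{ass-sep}
For every ordered pair $(x,y)$ of distinct points of $\Gb$, there is $f\in\MK$ with $f(x)>f(y)$.
\end{assumption}

\begin{theorem}\label{thm-main}
Suppose that the submartingale problem is well posed and that Assumption \ref{ass-sep} holds. A probability measure $\pi$ on $\Gb$ with $\pi(\MV)=0$ is stationary if and only if it satisfies \eqref{ineq}.
\end{theorem}

The next condition is convenient for checking Assumption \ref{ass-sep}.

\begin{assumption}\label{ass-geom}
The set $\MV$ is finite, and each $y\in\partial G$ admits $v\in\R^J$ such that:
\begin{enumerate}
\item[1.] if $y\in\MV$, then for all $z\in\Gb$ near $y$ we have $\lan v,d\ran\ge0$ for $d\in d(z)$, and $\lan v,z-y\ran>0$ unless $z=y$;
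\item[2.] if $y\notin\MV$, then $\lan v,d\ran>0$ for $d\in d(y)\setminus\{0\}$, and $\lan v,z-y\ran\ge-o(|z-y|)$ as $z\to y$ in $\Gb$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm-geom}
Assumption \ref{ass-geom} implies Assumption \ref{ass-sep}.
\end{theorem}

We now recover the theorem of Kang and Ramanan. They work with the class $\MH$ of functions $h\in\MC_c^2(\Gb)\oplus\R$ that are constant near each point of $\MV$ and satisfy $\lan d,\nabla h(x)\ran\le0$ for $x\in\partial G$ and $d\in d(x)$. Of their Assumptions 1 and 2, we use only the following part.
\begin{enumerate}
\item[(KR)] The set $\MV$ is finite. For each $x\in\Gb$ and $\ve>0$, some finite or countable sum of members of $\MH$ vanishes at $x$ and is positive on $\Gb\setminus B_{3\ve}(x)$.
\end{enumerate}

\begin{corollary}[{\cite[Theorem 1]{KR12}}]\label{cor-KR}
Suppose that the submartingale problem is well posed and that {\rm(KR)} holds. A probability measure $\pi$ on $\Gb$ with $\pi(\partial G)=0$ is stationary if and only if $\int\ML f\,d\pi\le0$ whenever $-f\in\MH$.
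\end{corollary}

\begin{proof}
The class $\MH$ consists of the restrictions to $\Gb$ of the members of $-\MK$. Indeed, by the convention of \cite{KR12}, each $h\in\MH$ has a $\MC^2$ extension to a neighborhood of $\Gb$, and a cutoff turns this into an extension in $\MC^2_c(\R^J)\oplus\R$. To make it constant on a full neighborhood of $x\in\MV$, add $\chi\cdot(h(x)-h)$, where the cutoff $\chi$ equals $1$ near $x$ and has small support. This does not change $h$ on $\Gb$.

Given $x\ne y$, apply (KR) with $\ve<|x-y|/3$. The sum is larger at $y$ than at $x$, so the same is true of one of its terms $h$. Thus $f=-h$ is as in Assumption \ref{ass-sep}. Since $\MV\subset\partial G$, Theorem \ref{thm-main} applies.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{example}
Let $G$ be a finite intersection of $\MC^1$ domains with continuous reflection on each face, and suppose that Assumption 2$'$ of \cite{KR12} holds. Its items (1) and (2) give part 1 of Assumption \ref{ass-geom}. At $y\in\partial G\setminus\MV$ it provides a nonnegative combination $v$ of the inward normals at $y$ with $\lan v,d\ran>0$ on $d(y)\setminus\{0\}$. Each of these normals $n$ satisfies $\lan n,z-y\ran\ge-o(|z-y|)$ on $\Gb$, so part 2 holds as well. Hence Theorem \ref{thm-main} applies whenever the problem is well posed. In contrast with \cite[Theorem 2]{KR12}, the domain need not be bounded or polyhedral, and the coefficients may be unbounded.
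\end{example}

\begin{example}
Let $G=(0,\infty)$, $d(0)=[0,\infty)$, $\MV=\emptyset$ and $b=\sigma=0$. The unique solution has constant paths, so every $\pi$ is stationary, including the unit mass at $0$. Thus $\pi(\partial G)=0$ is a hypothesis of Corollary \ref{cor-KR} and does not follow from stationarity. Theorem \ref{thm-main} also covers such measures.
\end{example}

\section{Proof of Theorem \ref{thm-main}}\label{sec-pf1}

Necessity was shown above, so let $\pi$ satisfy \eqref{ineq} and $\pi(\MV)=0$. We construct stationary Markov chains in Section \ref{subs-chain}, extract a continuous limit in Section \ref{subs-tight}, and compare the limit with $\Q_\pi$ in Section \ref{subs-limit}.

\subsection{Construction of Stationary Chains}\label{subs-chain}

Fix a time step $\lambda>0$. For a test function or a vector of test functions $F$, write $F_\lambda\doteq F-\lambda\ML F$.

\begin{lemma}\label{lem-convex}
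If $F\in\MK^p$ and $\psi:\R^p\to\R$ is convex and nondecreasing, then $\int\psi(F_\lambda)\,d\pi\ge\int\psi(F)\,d\pi$.
\end{lemma}

\begin{proof}
Since $F$ and $F_\lambda$ are bounded, we may mollify and assume that $\psi$ is smooth. With $F=(f_1,\dots,f_p)$,
\[
\ML(\psi\circ F)-\lan\nabla\psi(F),\ML F\ran=\frac12\sum_{k,l}\partial_k\partial_l\psi(F)\,\lan\nabla f_k,a\nabla f_l\ran\ge0,
\]
because both matrices in the sum are positive semidefinite. Hence
\[
\psi(F_\lambda)\ge\psi(F)-\lambda\lan\nabla\psi(F),\ML F\ran\ge\psi(F)-\lambda\ML(\psi\circ F).
\]
Integrate, and apply \eqref{ineq} to $\psi\circ F\in\MK$.
\end{proof}

\begin{prop}\label{prop-coupling}
There is a probability measure $\nu$ on $\Gb\times\Gb$, with both marginals equal to $\pi$, such that for all Borel $A\subset\Gb$ and all $f\in\MK$,
\begin{equation}\label{coupling}
\int\ind_A(x)f_\lambda(y)\,\nu(dx,dy)\ge\int_A f\,d\pi .
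\end{equation}
\end{prop}

\begin{proof}
The measures with both marginals $\pi$ form a weakly compact set. Each constraint \eqref{coupling} defines a closed subset of it, since $\ind_A$ is a limit in $L^1(\pi)$ of bounded continuous functions. It therefore suffices to satisfy finitely many constraints. Let $F\in\MK^p$ list the functions that occur in them, together with the constants $1$ and $-1$. By additivity in $A$, we may assume that the sets that occur form a partition $A_1,\dots,A_m$ of $\Gb$ with $\pi(A_i)>0$.

Let $D$ be the set of $q\in L^2(\pi)^m$ with $q_i\ge0$ and $\sum_iq_i=1$. It is convex and weakly compact. We claim that some $q\in D$ satisfies
\begin{equation}\label{finite}
\int q_iF_\lambda\,d\pi\ge\int_{A_i}F\,d\pi,\qquad i=1,\dots,m.
\end{equation}
If not, the compact convex set $\{(\int q_iF_\lambda\,d\pi)_{i}:q\in D\}\subset\R^{mp}$ misses the orthant $(\int_{A_i}F\,d\pi)_i+\R_+^{mp}$. A strictly separating linear functional is bounded below on the orthant, so its coefficients are nonnegative. This gives $r_1,\dots,r_m\in\R^p_+$ with
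\[
\sum_i\int q_i\lan r_i,F_\lambda\ran\,d\pi<\sum_i\int_{A_i}\lan r_i,F\ran\,d\pi\qquad\text{for all }q\in D.
\]
Put $\psi(z)\doteq\max_i\lan r_i,z\ran$, and let $q(y)$ give weight one to the first index that maximizes $\lan r_i,F_\lambda(y)\ran$. The left side then equals $\int\psi(F_\lambda)\,d\pi$, and the right side is at most $\int\psi(F)\,d\pi$. This contradicts Lemma \ref{lem-convex} and proves the claim.

Since $\pm1$ are among the coordinates of $F$, \eqref{finite} gives $\int q_i\,d\pi=\pi(A_i)$. Therefore
\[
\nu(dx,dy)\doteq\sum_i\frac{\ind_{A_i}(x)\,q_i(y)}{\pi(A_i)}\,\pi(dx)\,\pi(dy)
\]
has both marginals $\pi$. By \eqref{finite}, it satisfies the chosen constraints.
\end{proof}

Let $X=X^\lambda=(X_k)_{k\ge0}$ be the stationary Markov chain for which $(X_0,X_1)$ has law $\nu$. By \eqref{coupling} and the Markov property, for every $f\in\MK$,
\begin{equation}\label{onestep}
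\E\big[f(X_{k+1})-\lambda\ML f(X_{k+1})\,\big|\,X_0,\dots,X_k\big]\ge f(X_k)\qquad\text{a.s.}
\end{equation}

\subsection{Precompactness}\label{subs-tight}

The only estimate we need says that a test function is unlikely to drop quickly along the chain.

\begin{lemma}\label{lem-cross}
Let $f\in\MK$, and let $C>0$ be an upper bound for $|\ML f|+\frac12\lan\nabla f,a\nabla f\ran$. If $\theta\ge1$ and $m\in\N$ satisfy $m\lambda C\theta^2\le1/2$, then
\[
\P\big(f(X_j)>1\text{ and }f(X_k)<0\text{ for some }0\le j<k\le m\big)\le2e^{-\theta}.
\]
\end{lemma}

\begin{proof}
Let $u\doteq e^{-\theta f}$ and $\beta\doteq1-\lambda C\theta^2$. Then $\ML u\le C\theta^2u$, and $\beta^m\ge1/2$ by Bernoulli's inequality. Since $-u\in\MK$ by \eqref{stable}, inequality \eqref{onestep} shows that $Z_k\doteq\beta^ku(X_k)$ is a positive supermartingale. Let $\tau_1$ be the first $j$ with $f(X_j)>1$, and let $\tau_2$ be the first $k>\tau_1$ with $f(X_k)<0$. By optional stopping,
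\[
\tfrac12\,\P(\tau_2\le m)\le\E[Z_{\tau_2\wedge m};\,\tau_1\le m]\le\E[Z_{\tau_1};\,\tau_1\le m]\le e^{-\theta}.\qedhere
\]
\end{proof}

Let $E\doteq\Gb\cup\{\infty\}$, a closed subset of the one-point compactification of $\R^J$, and let $\rho$ be a metric for it. For $f\in\MK$, both $f$ and $\ML f$ extend continuously to $E$. We next check that every displacement in $E$ makes some test function drop.

\begin{lemma}\label{lem-sep}
For distinct $x,y\in E$ there is $f\in\MK$ with $f(x)>1$ and $f(y)<0$.
\end{lemma}

\begin{proof}
After an increasing affine change of $f$, it is enough to have $f(x)>f(y)$. For $x,y\in\Gb$ this is Assumption \ref{ass-sep}.

Let $y=\infty$. By the first case, the compact shell $S\doteq\{z\in\Gb:1\le|z-x|\le2\}$ is covered by finitely many open sets $\{f_i<0\}$ with $f_i\in\MK$ and $f_i(x)>1$. By \eqref{stable}, $g\doteq\prod_i\eta(f_i)$ lies in $\MK$. It equals $1$ at $x$ and vanishes near $S$. Take a smooth $\chi$ equal to $1$ on $B_1(x)$ and to $0$ off $B_2(x)$. Near each point of $\Gb$, the function $f\doteq\chi g$ coincides with $g$ or with $0$. So $f\in\MK$, and $f(x)=1>0=f(\infty)$.

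Let $x=\infty$. The cone $-\MK$ also satisfies \eqref{stable} and Assumption \ref{ass-sep}, so the same construction gives $h\in-\MK$ with $h(y)>h(\infty)$. Take $f=-h$.
\end{proof}

For $n\in\N$ put $Y^n(t)\doteq X^{1/n}_{\lfloor nt\rfloor}$.

\begin{prop}\label{prop-tight}
A subsequence of $\{Y^n\}$ converges in law, in the Skorokhod space of $E$-valued paths, to a process $Y$ with continuous paths.
\end{prop}

\begin{proof}
Fix $T,\ve>0$. Let $p_n(\delta)$ be the probability that $\rho(Y^n(s),Y^n(t))\ge\ve$ for some $s<t\le T$ with $t-s\le\delta$. Since $E$ is compact, the standard criterion \cite[Chapter 3, Corollary 7.4 and Theorem 10.2]{EK} gives the conclusion provided that $\lim_{\delta\to0}\limsup_np_n(\delta)=0$ for all $T$ and $\ve$.

By Lemma \ref{lem-sep}, the compact set $\{(x,y)\in E^2:\rho(x,y)\ge\ve\}$ is covered by finitely many open rectangles $\{f_i>1\}\times\{f_i<0\}$, with $f_1,\dots,f_I\in\MK$. Choose one constant $C$ that serves for all $f_i$ in Lemma \ref{lem-cross}. Let $1/n\le\delta\le1/(6C)$. Any $s,t$ as above lie in a common interval $[l\delta,(l+2)\delta]$, where $l$ is an integer in $[0,T/\delta]$. During such an interval the chain makes at most $m\doteq\lfloor3n\delta\rfloor$ steps. By stationarity, Lemma \ref{lem-cross} applies to each interval with $\theta\doteq(6C\delta)^{-1/2}$. Hence
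\[
p_n(\delta)\le2I\,(1+T/\delta)\exp\big(-(6C\delta)^{-1/2}\big),
\]
and the right side tends to $0$ with $\delta$.
\end{proof}

\subsection{Identification of the Limit}\label{subs-limit}

Every $Y^n(t)$ has law $\pi$, and hence so does every $Y(t)$. As $\pi(\MV)=0$, Fubini's theorem shows that $Y$ almost surely spends zero time in $\MV$.

Let $f\in\MK$. By \eqref{onestep} with $\lambda=1/n$, the sequence
\[
f(X_k)-f(X_0)-\frac1n\sum_{j=1}^k\ML f(X_j),\qquad k\ge0,
\]
is a submartingale. At $k=\lfloor nt\rfloor$ it differs from $M^f_t(Y^n)$ by at most $2\|\ML f\|/n$. Let $s<t$, and let $\Phi(\omega)\ge0$ be a continuous function of finitely many values $\omega(s_i)\in E$ with $s_i\le s$. Then
\[
\E\big[\Phi(Y^n)\,\big(M^f_t(Y^n)-M^f_s(Y^n)\big)\big]\ge-4\|\Phi\|\,\|\ML f\|/n .
\]
The functional $\Phi\cdot(M_t^f-M_s^f)$ is bounded, and it is continuous at every continuous path. Passing to the limit, we see that $M^f(Y)$ is a submartingale in the natural filtration of $Y$.

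We have not excluded that $Y$ visits $\infty$. We therefore use well-posedness in the following local form, proved in Appendix \ref{app}. Put $\tau_R(\omega)\doteq\inf\{t\ge0:|\omega(t)|\ge R\}$, with $|\infty|=\infty$.

\begin{lemma}\label{lem-local}
Suppose that the submartingale problem is well posed. Let $Y$ be a continuous $E$-valued process with initial law $\pi$ that spends zero time in $\MV$, and such that $M^f(Y)$ is a submartingale in the natural filtration of $Y$ for all $f\in\MK$. Then for each $R>0$ there is, on an extension of the probability space, a process $Y'$ with law $\Q_\pi$ that agrees with $Y$ up to time $\tau_R(Y)=\tau_R(Y')$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $t\ge0$ and Borel $A\subset\Gb$, Lemma \ref{lem-local} gives
\[
|\Q_\pi(\omega(t)\in A)-\pi(A)|\le\P(Y'(t)\ne Y(t))\le\Q_\pi(\tau_R\le t).
\]
The right side tends to $0$ as $R\to\infty$, because $\Q_\pi$ is carried by continuous $\R^J$-valued paths. Thus $\pi$ is stationary.
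\end{proof}

\section{Proof of Theorem \ref{thm-geom}}\label{sec-pf2}

Fix distinct $x,y\in\Gb$. Take $r\in(0,|x-y|)$ so small that $B_r(y)\cap\MV\subset\{y\}$, and put $S\doteq\{z\in\Gb:r/2\le|z-y|\le r\}$. After decreasing $r$, we can find a smooth function $u$ such that
\[
u(y)=0,\qquad u>0\text{ on }S,\qquad\lan d,\nabla u(z)\ran\ge0\ \text{ for }z\in\partial G\cap B_r(y),\ d\in d(z).
\]
For $y\in G$ take $u(z)=|z-y|^2$, and for $y\in\MV$ take $u(z)=\lan v,z-y\ran$. Now let $y\in\partial G\setminus\MV$. Since the graph of $d(\cdot)$ is closed and the unit sphere is compact, there is $c>0$ with $\lan v,d\ran\ge2c|d|$ for all $z\in\Gb$ near $y$ and $d\in d(z)$. Take
\[
u(z)=\lan v,z-y\ran+c|z-y|^2/r .
\]
Then $|\nabla u-v|\le2c$ on $B_r(y)$, and $u\ge cr/4-o(r)$ on $S$, as required.

Choose $\kappa>0$ with $u>2\kappa$ on $S$. The function $g\doteq\eta(u/\kappa-1)-1$ is a nondecreasing function of $u$. It equals $-1$ near $y$ and vanishes near $S$. Let $f\doteq\chi g$, where $\chi$ is smooth, equal to $1$ on $B_{r/2}(y)$ and to $0$ off $B_r(y)$. Then $f=g$ in the interior of $B_{r/2}(y)$, and $f=0$ near every other point of $\Gb$. Hence $f\in\MK$ and $f(x)=0>-1=f(y)$. \qed

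\appendix

\section{Proof of Lemma \ref{lem-local}}\label{app}

Write $\tau\doteq\tau_R(Y)$. Since $Y$ is continuous and starts in $\Gb$, we have $Y(\tau)\in\Gb$ on $\{\tau<\infty\}$. On that event, let $W$ have conditional law $\Q_{Y(\tau)}$ given $Y$. Set $Y'(t)\doteq Y(t)$ for $t\le\tau$ and $Y'(t)\doteq W(t-\tau)$ for $t>\tau$. Then $Y'$ has paths in $\MC[0,\infty)$, has initial law $\pi$, and spends zero time in $\MV$. It stays in $\Gb$ if $W$ does. We show that its law $\P'$ equals $\Q_\pi$.

For $f\in\MK$,
\[
M^f_t(Y')=M^f_{t\wedge\tau}(Y)+M^f_{(t-\tau)^+}(W),
\]
where the last term is $0$ if $\tau=\infty$. Let $s<t$ and $A\in\MM_s$. The increment of the first term over $[s,t]$ vanishes unless $\tau>s$, and the event $\{Y'\in A,\ \tau>s\}$ is determined by $Y$ on $[0,s]$. By optional stopping, this increment has nonnegative expectation on $\{Y'\in A\}$. So does the increment of the second term: given $Y$, the time $\tau$ is fixed, and $\{Y'\in A\}$ is determined by $W$ on $[0,(s-\tau)^+]$. Thus
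\begin{equation}\label{sub}
\E^{\P'}\big[\ind_A\,(M^f_t-M^f_s)\big]\ge0 .
\end{equation}

Let $\{\P'_z\}$ be a regular conditional distribution of $\P'$ given $\omega(0)=z$. Replacing $A$ by $A\cap\{\omega(0)\in B\}$, for Borel sets $B$, shows that each inequality \eqref{sub} holds under $\P'_z$ for $\pi$-almost every $z$. Countably many of these inequalities imply all the others. Indeed, it suffices to take rational $s<t$, sets $A$ in a countable algebra generating $\MM_s$, and pairs $(f,\ML f)$ in a countable uniformly dense subset of $\{(f,\ML f):f\in\MK\}$. Such a subset exists because the continuous functions on $\R^J\cup\{\infty\}$ form a separable space.

Hence, for $z$ outside a Borel $\pi$-null set, $\P'_z$ has all the properties in Definition \ref{def-smp}. Redefine $\P'_z\doteq\Q_z$ on that null set. The resulting family solves the submartingale problem, so it equals $\{\Q_z\}$ by well-posedness. Therefore $\P'=\Q_\pi$. \qed

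\end{document}
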